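\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\ze}{\mathbf{z}}
\newcommand{\Ze}{\mathbf{Z}}
\newcommand{\Se}{\mathbf{S}}
\newcommand{\De}{\mathbf{D}}
\newcommand{\Ae}{\mathbf{A}}
\newcommand{\Be}{\mathbf{B}}
\newcommand{\Ge}{\mathbf{G}}
\newcommand{\Me}{\mathbf{M}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\ps}{\boldsymbol{\psi}}
\newcommand{\Exc}{\mathcal{T}}

\begin{document}
\title{Existence of Varifold Solutions for a Sharp Interface Model of Shear Thinning Two-Phase Flows}
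\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two immiscible, incompressible fluids of power-law type, separated by a sharp interface with surface tension, in a container with no-slip walls. For every shear thinning exponent $\frac{2d}{d+2}<q<2$, $d=2,3$, we construct global varifold solutions which satisfy the energy inequality and the nonlinear constitutive law, without a Young measure. The data are smooth and of arbitrary size, and the initial interface has to meet the wall obliquely at one point. The interface stays in a bi-Lipschitz image of the initial one, and the mass of the varifold exceeds the perimeter by an arbitrarily small amount. For all $q>\frac{2d}{d+2}$, all smooth interfaces and all velocities of finite energy the same holds with an arbitrarily small surplus in the energy inequality.
\end{abstract}

\noindent{\bf Key words:} Two-phase flow, sharp interface, shear thinning fluids, surface tension, varifold solutions, contact line, Lipschitz truncation

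\noindent{\bf AMS-Classification:} Primary: 35Q35; Secondary: 35R35, 49Q20, 76A05, 76D45

\section{Introduction}

Two immiscible, incompressible non-Newtonian fluids fill a bounded domain $\Omega\subset\R^d$ and are separated by an interface $\Gamma(t)$ with surface tension. Their motion is governed by
\begin{alignat}{2}
\partial_t\ve+\ve\cdot\nabla\ve-\Div\Se(\chi,\De\ve)+\nabla p&=0&\qquad&\text{in }\Omega\setminus\Gamma(t),\label{eq:1}\\
\Div\ve&=0&&\text{in }\Omega,\\
[\ve]=0,\qquad-[\Se(\chi,\De\ve)-pI]\nu&=\mathbf H&&\text{on }\Gamma(t),\\
\partial_t\chi+\ve\cdot\nabla\chi&=0&&\text{in }\Omega.
\end{alignat}
Here $\ve$ is the velocity, $\De\ve$ its symmetric gradient, $p$ the pressure, $\Se$ the viscous stress, and $\chi$ the characteristic function of one fluid. Moreover, $\nu$ is the normal pointing into $\{\chi=1\}$, $[\,\cdot\,]$ is the jump in this direction, and $\mathbf H$ is the mean curvature vector. Both densities and the surface tension are set to one. The boundary and initial conditions are
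\begin{equation}\label{eq:5}
\ve|_{\partial\Omega}=0,\qquad(\ve,\chi)|_{t=0}=(\ve_0,\chi_0).
\end{equation}

Global generalized solutions were first constructed by Plotnikov~\cite{Pl} for shear thickening fluids in the plane. Abels~\cite{Ab} treated $d=2,3$ and stresses with growth exponent $q>\frac{2d}{d+2}$. In his measure-valued varifold solutions the interface is an oriented varifold, and $\Se(\chi,\De\ve)$ is replaced by an average with respect to a Young measure. The second relaxation is harmless for Newtonian fluids. For nonlinear $\Se$ it means that the constitutive law is not known to hold. Feireisl and Novotn\'y~\cite{FN} use a variational relaxation for compressible fluids, and strong solutions for non-degenerate viscosities were obtained by Hieber and Saito~\cite{HS}.

The constitutive law has been recovered for large data in models with an additional diffusion. Liu, Sato, and Tonegawa~\cite{LST} add the mean curvature to the velocity of the interface and assume $q>\frac{d+2}2$. Abels, Diening, and Terasawa~\cite{ADT} replace the interface by a Cahn--Hilliard layer. They reach the range $q>\frac{2d}{d+2}$ of the one-fluid theory~\cite{DRW}, which includes shear thinning fluids; see~\cite{AB} for different densities. Their tool is the Lipschitz truncation of~\cite{BDS}. It needs a capillary stress which is compact in some $L^r$, $r>1$. For a sharp interface this stress is only a bounded measure, and nothing is known to prevent the approximate interfaces from becoming dense.

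In this article we recover the constitutive law for the sharp interface model itself, for shear thinning fluids in the same range. We work under the following hypotheses.

\begin{assumption}\label{ass}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain with smooth boundary and let $q>\frac{2d}{d+2}$. For $j=0,1$ let $\Se(j,\cdot)\colon\R^{d\times d}_{sym}\to\R^{d\times d}_{sym}$ be continuous and strictly monotone with $\Se(j,0)=0$ and
\[
|\Se(j,\Me)|\le C(|\Me|^{q-1}+1),\qquad\Se(j,\Me):\Me\ge\kappa|\Me|^q-C
\]
for some $C,\kappa>0$. Let $\chi_0$ be the characteristic function of $\{g>0\}$, where $g\in C^\infty(\R^d)$, $\nabla g\ne0$ on $\{g=0\}\cap\ol\Omega$, and $\Gamma_0:=\{g=0\}\cap\Omega\ne\emptyset$.
\end{assumption}

A varifold is a finite non-negative measure $V$ on $\Omega\times\mathbb S^{d-1}$. Its total mass is $\|V\|$ and its first variation is
\[
\dual{\delta V,\ph}=\int(I-s\otimes s):\nabla\ph(x)\,dV(x,s).
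\]
For $\chi\in BV(\Omega;\{0,1\})$ we write $P(\chi)=|\nabla\chi|(\Omega)$, $\nabla\chi=\nu|\nabla\chi|$, and $V_\chi=|\nabla\chi|\otimes\delta_{\nu(x)}$. We set $Q=\Omega\times(0,\infty)$, $Q_t=\Omega\times(0,t)$, and $E_0=\frac12\|\ve_0\|_2^2+P(\chi_0)$.

Let $\ve\in L^\infty(0,\infty;L^2_\sigma(\Omega))\cap L^q_{loc}([0,\infty);W^1_{q,0}(\Omega)^d)$, $\chi\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))$, and let $V(t)$ be a bounded, weakly-$*$ measurable family of varifolds. We call $(\ve,\chi,V)$ a \emph{varifold solution} of \eqref{eq:1}--\eqref{eq:5} if
\begin{multline}\label{eq:mom}
-\int_Q\ve\cdot\partial_t\ph\,d(x,t)+\int_Q\big(\Se(\chi,\De\ve)-\ve\otimes\ve\big):\De\ph\,d(x,t)\\
+\int_0^\infty\dual{\delta V(t),\ph(t)}\,dt=\int_\Omega\ve_0\cdot\ph(0)\,dx
\end{multline}
for all solenoidal $\ph\in C_0^\infty(\Omega\times[0,\infty))^d$,
\begin{equation}\label{eq:tr}
\int_Q\chi(\partial_t\psi+\ve\cdot\nabla\psi)\,d(x,t)+\int_\Omega\chi_0\psi(0)\,dx=0
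\end{equation}
for all $\psi\in C_0^\infty(\ol\Omega\times[0,\infty))$, and
\begin{equation}\label{eq:comp}
\int s\cdot\ps(x)\,dV(t)=\int_\Omega\ps\cdot d\nabla\chi(t)
\end{equation}
for all $\ps\in C_0(\Omega)^d$ and almost all $t$. The \emph{energy inequality} is
\begin{equation}\label{eq:en}
\tfrac12\|\ve(t)\|_2^2+\|V(t)\|+\int_{Q_t}\Se(\chi,\De\ve):\De\ve\,d(x,\tau)\le E_0\quad\text{for almost all }t>0.
\end{equation}
This is the notion of~\cite{Ab} with the Young measure equal to $\delta_{\De\ve}$. The energy inequality is essential, since it is the only bound on $V$. If $\|V(t)\|=P(\chi(t))$, then $V(t)=V_{\chi(t)}$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold with $q<2$. Let $\ve_0$ be Lipschitz and solenoidal with $\ve_0|_{\partial\Omega}=0$. Suppose that at some point $x_0\in\partial\Omega$ with $g(x_0)=0$ the vector $\nabla g(x_0)$ is neither normal nor tangential to $\partial\Omega$. Then for every $\eps>0$ there is a varifold solution which satisfies \eqref{eq:en} and has the following properties.
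\begin{enumerate}
\item[(i)] There is a continuous $X\colon\ol{\Gamma_0}\times[0,\infty)\to\ol\Omega$ with $X(y,0)=y$ such that $X(\cdot,t)$ is bi-Lipschitz, uniformly in $t$, and $\chi$ is locally constant outside $\Gamma=\{(X(y,t),t):y\in\ol{\Gamma_0},\ t\ge0\}$.
\item[(ii)] $\|V(t)\|\le P(\chi(t))+\eps$ for almost all $t$.
\item[(iii)] The varifold term in \eqref{eq:mom} vanishes whenever $\supp\ph$ is disjoint from $\Gamma$ and from $\ol{B_\eps(x_0)}\times[0,\eps]$.
\end{enumerate}
\end{thm}

The condition at $x_0$ is open and dense among smooth interfaces which meet the wall transversally. No smallness is assumed. By (iii), outside a small initial cylinder each fluid solves \eqref{eq:1} weakly in the open region which it occupies. For general data we prove:

\begin{thm}\label{thm:surplus}
Let Assumption~\ref{ass} hold, let $\ve_0\in L^2_\sigma(\Omega)$ and $\eps>0$. Then there is a varifold solution which satisfies \eqref{eq:en} with $E_0+\eps$ in place of $E_0$, as well as (i), (ii), and (iii) without the exceptional cylinder.
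\end{thm}

The proof has two ingredients. First, we add a friction of strength $b$ which acts only on the interface and opposes the fastest relative stretching of its chords. Its work controls $b$ times the logarithm of the bi-Lipschitz constant. So the interface remains a closed null set, and the Lipschitz truncation applies in its complement. The friction force is the first variation of a varifold of mass $Cb$, and this mass has to be paid for in \eqref{eq:en}. Second, for $q<2$ a contact line can move along a no-slip wall with finite dissipation. We let a piece of it advance with speed $t^{-\beta}$ for a short time. This releases energy of order $t^{1-\beta}$ at a cost of order $t$, and the difference pays for the friction for all times.

The theorems do not settle the existence problem completely. The inequality \eqref{eq:en} remains open for rough data and for interfaces without an oblique contact point, and we do not obtain $\eps=0$ in (ii). Moreover, the friction is inserted on purpose and the motion of the contact line is prescribed, which is possible because \eqref{eq:mom} contains no contact angle condition. So we do not claim that these solutions are physically selected. In fact they show that weak-strong uniqueness, known for Newtonian fluids in the settings of~\cite{FH,HM}, fails here even for a fluid at rest; see the end of Section~\ref{sec:sol}.

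That shear thinning removes the contact line singularity of Huh and Scriven~\cite{HuS} goes back to Weidner and Schwartz~\cite{WS}; for thin films see~\cite{AG,GLN}. Using an energy deficit to absorb errors is familiar from the Euler equations, cf.~\cite{DW}. Our excess functional is that of Fischer and Hensel~\cite{FH}. The restarts which give (ii) follow the selection of solutions with small defect, cf.~\cite{ELS}. The treatment of the convective term and of the stress away from the interface follows~\cite{ADT}.

Section~\ref{sec:pre} collects auxiliary results. In Section~\ref{sec:app} we solve an approximate system and pass to the limit under a bound on the friction. Section~\ref{sec:line} contains the estimates for the moving contact line. The theorems are proved in Section~\ref{sec:sol}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\mathbb V=W^1_{q,0}(\Omega)^d\cap L^2_\sigma(\Omega)$. The embedding $\mathbb V\hookrightarrow L^2_\sigma(\Omega)$ is compact. Fields with zero trace are extended by zero, and the divergence of a matrix is taken row by row. We fix $h\in C^\infty(\R^d)$ which is positive in $\Omega$ and equals the signed distance to $\partial\Omega$ near $\partial\Omega$. We also fix $\phi\in C_0^\infty((-2,2);[0,1])$ with $\phi=1$ on $[-1,1]$.

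For $\ph\in C^1_0(\Omega)^d$, $x\in\Omega$, and $y\in\R^d$ we have
\begin{equation}\label{eq:chord}
|(\ph(x)-\ph(y))\cdot(x-y)|\le\|\De\ph\|_\infty|x-y|^2,\qquad|\ph(x)|\le Ch(x)\|\De\ph\|_\infty.
\end{equation}
The first inequality follows by integration along the segment. For the second, apply the first to all $y$ in a ball of radius $ch(x)$ contained in $B_{Ch(x)}(x)\setminus\Omega$.

\begin{lem}\label{lem:rep}
Let $m\colon(0,T)\to(0,\infty)$ be bounded and measurable. Let $f$ be a linear functional on the solenoidal fields in $C_0^\infty(\Omega\times[0,T))^d$ with $|f(\ph)|\le\int_0^Tm\|\De\ph\|_\infty\,dt$. Then there is a measurable family of varifolds $W(t)$, even in $s$, such that
\[
f(\ph)=\int_0^T\dual{\delta W(t),\ph(t)}\,dt,\qquad\|W(t)\|\le d(d+2)m(t).
\]
\end{lem}
\begin{proof}
Extend $m\De\ph\mapsto f(\ph)$ to $L^1(0,T;C_0(\Omega;\R^{d\times d}_{sym}))$ by the Hahn--Banach theorem. This gives symmetric matrix measures $\Me(t)$ with $|\Me(t)|(\Omega)\le m(t)$ and $f(\ph)=\int_0^T\int\De\ph:d\Me(t)\,dt$. Let $\omega$ be the uniform probability measure on $\mathbb S^{d-1}$ and put
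\[
dW=\tfrac{d(d+2)}2\big(d|\Me|-s\cdot d\Me\,s\big)\,d\omega(s)\ge0.
\]
For symmetric $\Ae,\Be$ with $\operatorname{tr}\Ae=0$ we have $\int s\cdot\Ae s\,d\omega=0$ and $\int(s\cdot\Ae s)(s\cdot\Be s)\,d\omega=\frac{2}{d(d+2)}\Ae:\Be$. The claim follows.
\end{proof}

Adding an even varifold to $V$ does not affect \eqref{eq:comp}.

We use the inequality of Meyers and Ziemer~\cite{MZ}: if a measure $\sigma\ge0$ satisfies $\sigma(B_\rho(x))\le M\rho^{d-1}$ for all balls, then
\begin{equation}\label{eq:MZ}
\int|u|\,d\sigma\le CM\|\nabla u\|_{L^1(\R^d)}\qquad\text{for all }u\in C_0^\infty(\R^d).
\end{equation}
If $\sigma$ has a bounded density, this extends to $u\in W^1_1(\R^d)$.

Finally we need the solenoidal Lipschitz truncation of~\cite{BDS}, in the form given in~\cite[Theorem~2.2]{ADT}.

\begin{thm}\label{thm:lip}
Let $Q_0=B_0\times I_0$ be a cylinder, $q>\frac{2d}{d+2}$, and $1<r<\min(q,q')$. Let $\zeta\in C_0^\infty(\frac16Q_0;[0,1])$ equal $1$ on $\frac18Q_0$. Let $\ue_n$ be solenoidal, bounded in $L^\infty(I_0;L^r(B_0))$, and convergent to zero weakly in $L^q(I_0;W^1_q(B_0))$ and strongly in $L^r(Q_0)$. Assume that $\partial_t\ue_n=\Div(\Ge_{1,n}+\Ge_{2,n})$ on solenoidal test fields, where $\Ge_{1,n}\rightharpoonup0$ in $L^{q'}(Q_0)$ and $\Ge_{2,n}\to0$ in $L^r(Q_0)$. Then there are open sets $\mathcal O_{n,k}$ with $\limsup_n|\mathcal O_{n,k}|\le c2^{-k}$ such that for every $\Ge\in L^{q'}(Q_0)$
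\[
\limsup_{n\to\infty}\Big|\int_{Q_0\setminus\mathcal O_{n,k}}(\Ge_{1,n}+\Ge):\nabla\ue_n\,\zeta\,d(x,t)\Big|\le c2^{-k/q}.
\]
\end{thm}

\section{Approximate System}\label{sec:app}

Since we shall restart the evolution, we allow more general data. We call $(\ue_*,\chi_*,K)$ a \emph{state} if $\ue_*\in L^2_\sigma(\Omega)$, $K\subset\ol\Omega$ is the image of $\ol{\Gamma_0}$ under a bi-Lipschitz map which takes $\Gamma_0$ into $\Omega$, and $\chi_*\in BV(\Omega;\{0,1\})$ is locally constant in $\Omega\setminus K$. Its energy is $E_*=\frac12\|\ue_*\|_2^2+P(\chi_*)$.

Fix a state, a time $T\le1$, a measurable $b\colon(0,T)\to(0,1]$, a field $\we\in L^q(0,T;\mathbb V)$, and a solenoidal field $\ze\in L^1(0,T;C^1(\ol\Omega)^d)$ which is tangential to $\partial\Omega$. The fields $\ze$ and $\we$ will describe the motion of the contact line.

Let $\varrho_n\geq 0$ be the standard even mollifier supported in $B_{1/n}(0)$, and put
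\[
J_n\ph=(1-\phi(nh))\,\varrho_n*\ph\in C_0^\infty(\Omega)^d.
\]
By Poincar\'e's inequality in a boundary strip, solenoidal fields with zero trace satisfy
\begin{equation}\label{eq:J}
\|\nabla J_n\ph\|_p\le C\|\nabla\ph\|_p\quad(1\le p\le\infty),\qquad\|\Div J_n\ph\|_1\le Cn^{-1/q'}\|\nabla\ph\|_q.
\end{equation}
Given $\ue$, we define $C^1$-diffeomorphisms $X(\cdot,t)$ of $\ol\Omega$ and a phase function by
\begin{equation}\label{eq:flow}
\partial_tX=(J_n\ue+\ze)(X,t),\qquad X(y,0)=y,\qquad\chi(X(y,t),t)=\chi_*(y).
\end{equation}

To define the friction, let $Y\subset K\cap\Omega$ be a finite non-empty set. At time $t$ let $\ell_1,\dots,\ell_m$ be the linear forms
\[
\ph\mapsto\pm\frac{(\ph(x)-\ph(x'))\cdot(x-x')}{|x-x'|^2},\qquad\ph\mapsto\pm\frac{\varphi_i(x)}{h(x)},
\]
where $x,x'\in X(Y,t)$, $x\ne x'$, and $1\le i\le d$. Put
\[
N(\ph)=\max_k\ell_k(\ph),\qquad F(\ps,\ph)=\sum_kp_k\ell_k(\ph),\qquad p_k=\frac{e^{\vartheta\ell_k(\ps)}}{\sum_je^{\vartheta\ell_j(\ps)}},
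\]
with $\vartheta=n\log m$. Then for $\ph,\ps\in C_0^1(\Omega)^d$
\begin{equation}\label{eq:F}
|F(\ps,\ph)|\le C_0\|\De\ph\|_\infty,\qquad F(\ps,\ps)\ge\max\big(0,N(\ps)-\tfrac1n\big),
\end{equation}
where $C_0$ depends only on $\Omega$. The first bound follows from \eqref{eq:chord}. Next, $F(\ps,\ps)\ge0$ because the forms come in pairs $\pm\ell$. Finally, $\vartheta F(\ps,\ps)=\log\sum_je^{\vartheta\ell_j(\ps)}+\sum_kp_k\log p_k\ge\vartheta N(\ps)-\log m$.

The approximate system consists of \eqref{eq:flow}, $\ue(0)=\ue_*$, and
\begin{multline}\label{eq:app}
\dual{\partial_t\ue,\ph}+\int_\Omega\big(\Se(\chi,\De\ue+\De\we)-\phi(|\ue|^2/n)\,\ue\otimes\ue\big):\De\ph\,dx\\
+\dual{\delta V_\chi,J_n\ph}+bF(J_n\ue,J_n\ph)=0
\end{multline}
for all $\ph\in\mathbb V$ and almost all $t$.

\begin{thm}\label{thm:app}
The approximate system has a solution $\ue\in L^q(0,T;\mathbb V)\cap W^1_{q'}(0,T;\mathbb V')$. With $E=\frac12\|\ue\|_2^2+P(\chi)$ it satisfies
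\begin{equation}\label{eq:id}
\frac{dE}{dt}+\int_\Omega\Se(\chi,\De\ue+\De\we):\De\ue\,dx+bF(J_n\ue,J_n\ue)=\dual{\delta V_\chi,\ze}
\end{equation}
and
\begin{equation}\label{eq:crude}
\sup_{t\le T}E(t)+\int_0^T\|\nabla\ue\|_q^q\,dt\le M.
\end{equation}
Here $M$ depends only on $\Omega$, $\Se$, and bounds for $E_*$ and for the norms of $\ze$ and $\we$.
\end{thm}
\begin{proof}
We begin with the estimates. The first variation of area gives $\frac d{dt}P(\chi)=\dual{\delta V_\chi,J_n\ue+\ze}$. Testing \eqref{eq:app} with $\ue$ yields \eqref{eq:id}, since the convective term vanishes. By the inequalities of Young and Korn,
\begin{equation}\label{eq:coer}
\int_\Omega\Se(\chi,\De\ue+\De\we):\De\ue\,dx\ge c\|\nabla\ue\|_q^q-C(1+\|\nabla\we\|_q^q).
\end{equation}
As $|\dual{\delta V_\chi,\ze}|\le C\|\nabla\ze\|_\infty E$, Gronwall's lemma gives \eqref{eq:crude} on every interval of existence.

Let $\Pi$ be the projection of $L^2_\sigma(\Omega)$ onto the closed ball of radius $\sqrt{2M}+1$. Given $\tilde\ue\in L^2(0,T;L^2_\sigma(\Omega))$, replace $\ue$ by $\Pi\tilde\ue$ in \eqref{eq:flow}, in the convective term, and in the first argument of $F$. The convective, capillary, and friction terms are then given, and they are bounded in $L^\infty(0,T;\mathbb V')$ independently of $\tilde\ue$. The remaining monotone problem has a unique solution $\ue$, cf.~\cite[Chapter~2]{Li}. By the Aubin--Lions lemma these solutions lie in a compact subset of $L^2(0,T;L^2_\sigma(\Omega))$.

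If $\tilde\ue_k\to\tilde\ue$, then the flows converge in $C([0,T];C^1(\ol\Omega))$. Hence the phase functions converge in $L^1(Q_T)$, and the given terms converge in $L^{q'}(0,T;\mathbb V')$. Testing the difference of the equations with $\ue_k-\ue$ and using monotonicity, we get $\ue_k\to\ue$ in $C([0,T];L^2_\sigma(\Omega))$. Schauder's theorem provides a fixed point. It solves \eqref{eq:app} as long as $\Pi\ue=\ue$. By \eqref{eq:crude} and continuity this holds up to time $T$.
\end{proof}

By \eqref{eq:crude}, the maps $X(\cdot,t)$ have a Lipschitz constant $L_n\ge1$ which is independent of $Y$. We choose $Y=Y_n$ such that every point of $K$ is within distance $1/(nL_n)$ of $Y_n$. We denote the solution by $(\ue_n,X_n,\chi_n)$ and its energy by $E_n$, and we abbreviate
\[
\Se_n=\Se(\chi_n,\De\ue_n+\De\we),\qquad F_n=F(J_n\ue_n,J_n\ue_n),\qquad N_n=N(J_n\ue_n).
\]

\begin{lem}\label{lem:lim}
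Assume that $\Lambda(t):=\limsup_n\int_0^tF_n\,d\tau$ is finite for $t=T$. Then the following holds for a subsequence.
\begin{enumerate}
\item[(a)] $X_n\to X$ uniformly on $K\times[0,T]$. The map $X(\cdot,t)$ takes $K\cap\Omega$ into $\Omega$ and is bi-Lipschitz with constant $\exp(\Lambda(t)+C\|\ze\|_{L^1(0,T;C^1)})$.
\item[(b)] $\ue_n\to\ue$ strongly in $L^2(Q_T)$ and weakly in $L^q(0,T;\mathbb V)$. The limit is weakly continuous in $L^2_\sigma(\Omega)$, and $\ue_n(t)\rightharpoonup\ue(t)$ for every $t$.
\item[(c)] $\chi_n\to\chi$ in $C([0,T];L^1(\Omega))$, where $\chi$ solves the transport equation with velocity $\ue+\ze$ and is locally constant outside $\Gamma=\{(X(y,t),t):y\in K,\ t\in[0,T]\}$.
\item[(d)] $\De\ue_n\to\De\ue$ almost everywhere in $Q_T$.
\item[(e)] There are varifolds $V^0(t)$ with \eqref{eq:comp} and $\frac12\|\ue(t)\|_2^2+\|V^0(t)\|\le\limsup_nE_n(t)$ for almost all $t$, and a linear functional $f$ with $|f(\ph)|\le C_0\int_0^Tb\|\De\ph\|_\infty\,dt$, such that
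\begin{multline}\label{eq:lim}
-\int_{Q_T}\ue\cdot\partial_t\ph\,d(x,t)+\int_{Q_T}\big(\Se(\chi,\De\ue+\De\we)-\ue\otimes\ue\big):\De\ph\,d(x,t)\\
+\int_0^T\dual{\delta V^0,\ph}\,dt+f(\ph)=\int_\Omega\ue_*\cdot\ph(0)\,dx
\end{multline}
for all solenoidal $\ph\in C_0^\infty(\Omega\times[0,T))^d$. The terms with $V^0$ and $f$ vanish if $\supp\ph\cap\Gamma=\emptyset$.
\end{enumerate}
In particular, $(\ue(t),\chi(t),X(K,t))$ is a state for every $t\in[0,T]$.
\end{lem}
\begin{proof}
(a) For distinct $y,y'\in Y_n$ the definition of $N$ gives
\begin{equation}\label{eq:logs}
\begin{split}
\big|\tfrac d{dt}\log|X_n(y,t)-X_n(y',t)|\big|&\le N_n+C\|\ze\|_{C^1},\\
\big|\tfrac d{dt}\log h(X_n(y,t))\big|&\le C(N_n+\|\ze\|_{C^1}).
\end{split}
\end{equation}
In the second line we used that $\ze\cdot\nabla h$ vanishes on $\partial\Omega$. By \eqref{eq:F} we have $N_n\le F_n+\frac1n$. Hence the choice of $Y_n$ yields
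\begin{equation}\label{eq:almost}
c|y-y'|-\tfrac Cn\le|X_n(y,t)-X_n(y',t)|\le C|y-y'|+\tfrac Cn\qquad\text{for all }y,y'\in K.
\end{equation}

Let $\sigma$ be the image on $K$ of the surface measure of $\Gamma_0$. Then $\supp\sigma=K$ and $\sigma(B_\rho)\le C\rho^{d-1}$. Let $\sigma_n$ be the image of $\sigma$ under $X_n(\cdot,t)$. By \eqref{eq:almost}, $\sigma_n(B_\rho)\le C\rho^{d-1}$ for $\rho\ge\frac1n$. Thus $\varrho_n*\sigma_n$ has density at most $Cn$ and satisfies such a bound for all $\rho$. Now \eqref{eq:MZ} gives
\[
\int_K|\partial_tX_n|\,d\sigma\le\int|\ue_n|\,(\varrho_n*\sigma_n)\,dx+C\|\ze\|_\infty\le C(\|\nabla\ue_n\|_1+\|\ze\|_\infty).
\]
So $X_n$ is equicontinuous in time with values in $L^1(\sigma)$, with some modulus $\omega_0$. Averaging over $K\cap B_\rho(y)$ and using \eqref{eq:almost}, we obtain for every $\rho>0$
\[
|X_n(y,t)-X_n(y,t')|\le C\rho+\tfrac Cn+C_\rho\,\omega_0(|t-t'|).
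\]
This and \eqref{eq:almost} give a uniformly convergent subsequence by the Arzel\`a--Ascoli argument. The properties of $X$ follow from \eqref{eq:logs}. In particular, $\Gamma$ is a compact null set.

(b) By \eqref{eq:J}, \eqref{eq:F}, and \eqref{eq:crude} we have $|\dual{\partial_t\ue_n,\ph}|\le C(1+\|\Se_n\|_1)\|\nabla\ph\|_\infty$, and $\Se_n$ is bounded in $L^{q'}(Q_T)$. So (b) follows from the Aubin--Lions lemma. Moreover, $\ue_n$ is bounded in $L^{q(d+2)/d}(Q_T)$ and $q(d+2)/d>2$. Therefore
\begin{equation}\label{eq:conv}
\phi(|\ue_n|^2/n)\,\ue_n\otimes\ue_n\to\ue\otimes\ue\quad\text{in }L^r(Q_T)\text{ for some }1<r<\min(q,q').
\end{equation}

(c) The functions $\chi_n$ are bounded in $L^\infty(0,T;BV(\Omega))$ and satisfy
\begin{equation}\label{eq:trn}
\frac d{dt}\int_\Omega\chi_n\psi\,dx=\int_\Omega\chi_n\big((J_n\ue_n+\ze)\cdot\nabla\psi+\psi\Div J_n\ue_n\big)\,dx
\end{equation}
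for $\psi\in C^1(\ol\Omega)$. This gives compactness in $C([0,T];L^1(\Omega))$ and, by \eqref{eq:J}, the transport equation. By (a), a compact cylinder in $(\Omega\times[0,T])\setminus\Gamma$ has a fixed positive distance from the sets $X_n(K,t)\times\{t\}$ for large $n$. So $\chi_n$ is constant on it, and so is $\chi$.

(d) Let $Q_0$ be the interior of such a cylinder and let $\chi=j$ there. For large $n$ we have $\chi_n=j$ in $Q_0$, and the last two terms of \eqref{eq:app} vanish for all test fields supported in $Q_0$. Let $\tilde\Se$ be the weak limit of $\Se_n$ in $L^{q'}(Q_T)$. By \eqref{eq:conv}, Theorem~\ref{thm:lip} applies to $\ue_n-\ue$ with $\Ge_{1,n}=\Se_n-\tilde\Se$ and $\Ge=\tilde\Se-\Se(j,\De\ue+\De\we)$. Letting $k\to\infty$, we see that the non-negative functions
\[
\big(\Se(j,\De\ue_n+\De\we)-\Se(j,\De\ue+\De\we)\big):(\De\ue_n-\De\ue)
\]
tend to zero in measure on $\frac18Q_0$. By strict monotonicity so does $\De\ue_n-\De\ue$. Countably many of the sets $\frac18Q_0$ cover $Q_T\setminus\Gamma$, and (d) follows.

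(e) Let $V^0$ be a weak-$*$ limit of $V_{\chi_n}$. The identity \eqref{eq:comp} is linear and passes to the limit. The bound on $\|V^0(t)\|$ follows from lower semicontinuity after integration over arbitrary time intervals. By (c) and (d), $\tilde\Se=\Se(\chi,\De\ue+\De\we)$. Since $J_n\ph\to\ph$ in $C^1$, all terms in the time integral of \eqref{eq:app} other than the friction term converge. Hence the friction term converges as well, and we call its limit $f(\ph)$. The remaining claims follow from \eqref{eq:F} and (a).
\end{proof}

\section{Motion of the Contact Line}\label{sec:line}

In this section the hypotheses of Theorem~\ref{thm:main} hold and the state is $(\ve_0,\chi_0,\ol{\Gamma_0})$. Constants may depend on the data and on $\eps$, but not on $n$, $t$, or $T$. The time $T\le1$ is assumed to be sufficiently small.

We may assume that $|\nabla g|=1$ on $\{g=0\}\cap\ol\Omega$. Then $\alpha=\nabla g\cdot\nabla h$ satisfies $0<|\alpha(x_0)|<1$. Choose a ball $B\subset B_\eps(x_0)$ around $x_0$ so small that $0<|\alpha|<1$ on $\ol B$ and $(g,h)$ is part of a coordinate system near $\ol B$. The tubes $\Sigma_\rho=\{x\in B:|g|\le\rho,\ |h|\le\rho\}$ then satisfy
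\begin{equation}\label{eq:tube}
|\Sigma_\rho|\le C\rho^2,\qquad\mathcal H^{d-1}\big(\Sigma_\rho\cap(\partial\Omega\cup\Gamma_0)\big)\le C\rho.
\end{equation}
Take $a\in C_0^\infty(B)$ with $a\alpha\le0$ and $a(x_0)\ne0$, and set
\[
\Ae=ah\,(\nabla g\otimes\nabla h-\nabla h\otimes\nabla g),\qquad\Ze=\Div\Ae.
\]
Since $\Ae$ is skew-symmetric, $\Ze$ is solenoidal. On $\partial\Omega$ it equals the tangential field $a(\nabla g-\alpha\nabla h)$. On the contact line $L_0=\{g=h=0\}\cap B$ the outer conormal of $\Gamma_0$ is $\eta=(\alpha\nabla g-\nabla h)/\sqrt{1-\alpha^2}$. Hence
\begin{equation}\label{eq:mu}
\mu:=-\int_{L_0}\Ze\cdot\eta\,d\mathcal H^{d-2}=-\int_{L_0}a\alpha\sqrt{1-\alpha^2}\,d\mathcal H^{d-2}>0.
\end{equation}

We fix $\beta=\frac{2-q}{10}\in(0,\frac1{10})$ and $\gamma=\frac34+2\beta<1$, and define
\[
R=t^{3/4},\qquad U=t^{-\beta}\phi(2t/T),\qquad\lambda(t)=\int_0^tU\,d\tau,\qquad b=t^{1-\beta/2}.
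\]
Then $ct^{1-\beta}\le\lambda(t)\le Ct^{1-\beta}$ on $(0,T]$. Let $\Psi_\lambda$ be the flow of $\Ze$ and $g_t=g\circ\Psi_{-\lambda(t)}$. The functions $g_t$ are bounded in every $C^k(\ol\Omega)$, and
\begin{equation}\label{eq:gt}
\partial_tg_t+U\Ze\cdot\nabla g_t=0,\qquad\|g_t-g\|_{C^1}\le C\lambda\le R/2.
\end{equation}
With $\zeta=\phi(g/R)\phi(h/R)$ we put
\[
\ze=U\Div(\zeta\Ae),\qquad\we=U\Div\big(\phi(g_t/h)\,\zeta\Ae\big).
\]
Both fields are solenoidal and supported in $\Sigma_{2R}$, and they coincide in the wedge $\{|g_t|<h\}$. The field $\ze$ is smooth in $x$ and slides along the wall. It satisfies $|\ze|\le CU$ and $|\nabla\ze|\le CU/R$, so that
\begin{equation}\label{eq:z}
\int_0^t\|\ze\|_{C^1}\,d\tau\le Ct^{1/4-\beta},\qquad\|\ze(t)\|_1\le C.
\end{equation}
The field $\we$ adheres to the wall and is singular at the contact line. The next lemma is the place where $q<2$ is needed.

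\begin{lem}\label{lem:w}
For $0<t\le T$ we have $\we(t)\in\mathbb V$ and
\[
\|\nabla\we\|_q\le C,\qquad\|\we\|_2^2+\|\we\|_1+\|h\,\partial_t\we\|_1\le Ct.
\]
\end{lem}
\begin{proof}
The field $\we$ is smooth in $\Omega$ and vanishes outside $\mathcal W=B\cap\{|g_t|\le2h\le4R\}$. On $\mathcal W$ we have $|\Ae|\le Ch$, and each space derivative of a cut-off costs at most a factor $C/h$. A time derivative costs at most $C/t+CU/h$. Thus
\[
|\we|\le Ct^{-\beta},\qquad|\nabla\we|\le Ct^{-\beta}h^{-1},\qquad|\partial_t\we|\le C(t^{-1-\beta}+t^{-2\beta}h^{-1}).
\]
By \eqref{eq:gt}, the first bound in \eqref{eq:tube} also holds with $g_t$ in place of $g$. Summing over dyadic values of $h$, we get $\int_{\mathcal W}h^{-p}\,dx\le C_pR^{2-p}$ for $p<2$. Hence
\[
\|\nabla\we\|_q^q+\|\we/h\|_q^q\le Ct^{-\beta q}R^{2-q}\le C,
\]
which also shows that $\we$ has zero trace. Finally, $\|\we\|_2^2+\|\we\|_1\le Ct^{3/2-2\beta}$ and $\|h\,\partial_t\we\|_1\le C(t^{5/4-\beta}+t^{3/2-2\beta})$.
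\end{proof}

Let $\xi$ be a smooth field with $|\xi|\le1$ and $\xi=\nabla g/|\nabla g|$ near $\{g=0\}\cap\ol\Omega$. We define the excess
\[
\Exc(\chi)=\int_\Omega(1-\xi\cdot\nu)\,d|\nabla\chi|\ge\frac12\int_\Omega|\nu-\xi|^2\,d|\nabla\chi|.
\]
Then $\Exc(\chi_0)=0$, and by the Gauss theorem
\begin{equation}\label{eq:gauss}
P(\chi)=\Exc(\chi)-\int_\Omega\chi\Div\xi\,dx-\int_{\partial\Omega}\chi\,\xi\cdot\nabla h\,d\mathcal H^{d-1}.
\end{equation}
Let $\bar\chi(t)$ be the function $\chi_0$ transported by $\ze$ alone. Since $J_n\ue_n$ vanishes on $\partial\Omega$, the functions $\chi_n(t)$ and $\bar\chi(t)$ have the same trace. The flow of $\ze$ up to time $t$ is the identity outside $\Sigma_{2R(t)}$, and it is $Ct^{1/4-\beta}$-close to the identity in $C^1$. Since $1-\xi\cdot\nu=\frac12|\nu-\xi|^2$ where $|\xi|=1$, \eqref{eq:tube} gives
\begin{equation}\label{eq:barexc}
\Exc(\bar\chi(t))\le CR\,t^{1/2-2\beta}\le Ct.
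\end{equation}

The next lemma shows that $\ze$ reduces the area of every interface with small excess at nearly the rate $\mu U$.

\begin{lem}\label{lem:var}
If $\chi\in BV(\Omega;\{0,1\})$ has the same trace as $\bar\chi(t)$, then
\[
|\dual{\delta V_\chi,\ze(t)}+\mu U(t)|\le C\big(1+t^{-\gamma}\Exc(\chi)\big).
\]
\end{lem}
\begin{proof}
First let $\chi\in BV(\Omega;\{0,1\})$ be arbitrary and write $\Exc=\Exc(\chi)$. Let $\tilde\zeta=\tilde a\,\phi(\frac g{2R})\phi(\frac h{2R})$, where $\tilde a\in C_0^\infty(B;[0,1])$ equals $1$ on $\supp a$. By the Gauss theorem and \eqref{eq:tube},
\[
|\nabla\chi|(\Omega\cap\supp\ze)\le\int_\Omega\tilde\zeta\,\xi\cdot d\nabla\chi+\Exc\le CR+\Exc.
\]
The field $\Be=\Div(\ze\otimes\xi-\xi\otimes\ze)$ is solenoidal, and $|\Be-(\xi\cdot\nabla)\ze|\le C|\ze|$. Moreover,
\begin{align*}
\dual{\delta V_\chi,\ze}&=-\int_\Omega\nu\cdot(\nu\cdot\nabla)\ze\,d|\nabla\chi|,\\
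\mathcal B(\chi):=\int_{\partial\Omega}\chi\,\Be\cdot\nabla h\,d\mathcal H^{d-1}&=-\int_\Omega\nu\cdot\Be\,d|\nabla\chi|.
\end{align*}
Therefore the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:B}
\begin{split}
|\dual{\delta V_\chi,\ze}-\mathcal B(\chi)|&\le\frac{CU}R\sqrt{(R+\Exc)\Exc}+CU(R+\Exc)\\
&\le Ct^{-\beta}\big(R+\sqrt{\Exc/R}+\Exc/R\big)\le C(1+t^{-\gamma}\Exc).
\end{split}
\end{equation}

On $L_0$ we have $\ze=U\Ze$. The divergence theorem on $\Gamma_0$, \eqref{eq:tube}, and \eqref{eq:mu} yield $|\dual{\delta V_{\chi_0},\ze}+\mu U|\le CUR$. So \eqref{eq:B} for $\chi_0$ gives $|\mathcal B(\chi_0)+\mu U|\le C$. The traces of $\bar\chi(t)$ and $\chi_0$ differ only in $\Sigma_{C\lambda}$. Hence, if $\chi$ has the trace of $\bar\chi(t)$,
\[
|\mathcal B(\chi)-\mathcal B(\chi_0)|\le CU\lambda/R\le Ct^{1/4-2\beta}\le C.
\]
Together with \eqref{eq:B} this proves the lemma.
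\end{proof}

\begin{lem}\label{lem:gain}
The approximate solutions for these $\ze$, $\we$, and $b$ satisfy for $0\le t\le T$
\begin{gather}
\|\ue_n(t)-\ve_0\|_2^2+\int_0^t\|\nabla\ue_n\|_q^q\,d\tau\le Ct,\qquad\int_0^tF_n\,d\tau\le Ct^{\beta/2},\label{eq:small}\\
E_n(t)\le E_0-\mu\lambda(t)+Ct.\label{eq:gain}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathcal E_n=\frac12\|\ue_n-\ve_0\|_2^2+\Exc(\chi_n)$. From \eqref{eq:id}, \eqref{eq:coer}, and Lemmas~\ref{lem:w} and~\ref{lem:var} we obtain
\begin{equation}\label{eq:a}
E_n(t)-E_0+\mu\lambda(t)+\int_0^t\big(c\|\nabla\ue_n\|_q^q+bF_n\big)\,d\tau\le Ct+C\int_0^t\tau^{-\gamma}\mathcal E_n\,d\tau.
\end{equation}
We compare the first three terms with $\mathcal E_n(t)$. Since $\frac d{dt}P(\bar\chi)=\dual{\delta V_{\bar\chi},\ze}$, Lemma~\ref{lem:var} and \eqref{eq:barexc} give $|P(\bar\chi(t))-P(\chi_0)+\mu\lambda(t)|\le Ct$. Subtract \eqref{eq:gauss} for $\bar\chi(t)$ from \eqref{eq:gauss} for $\chi_n(t)$. The boundary terms cancel. The volume terms are estimated by \eqref{eq:trn} with $\psi=\Div\xi$ and its analogue for $\bar\chi$, using \eqref{eq:J} and \eqref{eq:z}. This gives
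\[
|P(\chi_n(t))-P(\chi_0)+\mu\lambda(t)-\Exc(\chi_n(t))|\le C\int_0^t(1+\|\nabla\ue_n\|_1)\,d\tau.
\]
Next, test \eqref{eq:app} with $\ve_0$. By \eqref{eq:J} with $p=\infty$, \eqref{eq:F}, and \eqref{eq:crude},
\[
\Big|\int_\Omega(\ue_n(t)-\ve_0)\cdot\ve_0\,dx\Big|\le C\int_0^t(1+\|\Se_n\|_1)\,d\tau.
\]
The integral on the left equals $\frac12\|\ue_n\|_2^2-\frac12\|\ve_0\|_2^2-\frac12\|\ue_n-\ve_0\|_2^2$. By Young's inequality the last two estimates imply
\[
\mathcal E_n(t)\le E_n(t)-E_0+\mu\lambda(t)+Ct+\frac c2\int_0^t\|\nabla\ue_n\|_q^q\,d\tau.
\]
We insert this into \eqref{eq:a}. Since $\gamma<1$, Gronwall's lemma yields
\[
\mathcal E_n(t)+\int_0^t\big(\|\nabla\ue_n\|_q^q+bF_n\big)\,d\tau\le Ct.
\]
In particular $\int_{t/2}^tF_n\,d\tau\le Ct/b(t/2)\le Ct^{\beta/2}$. Summation over dyadic intervals completes the proof of \eqref{eq:small}. Finally, \eqref{eq:gain} follows from \eqref{eq:a}.
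\end{proof}

By \eqref{eq:small}, Lemma~\ref{lem:lim} applies. We show that the limit interface stays in the wedge where $\we=\ze$.

\begin{lem}\label{lem:wedge}
We have $|g_t|\le h/2$ on $X(\ol{\Gamma_0},t)$ for $0\le t\le T$.
\end{lem}
\begin{proof}
Where $|g|<R$ and $h<R$ we have $\ze=U\Ze$. Elsewhere in $\Omega$ we have $|g_t|+h\ge R/2$ by \eqref{eq:gt}. Hence $|\ze-U\Ze|\le C\frac UR(|g_t|+h)$ in $\Omega$. For $y\in Y_n$, \eqref{eq:gt} gives
\[
\tfrac d{dt}\,g_t(X_n(y,t))=\big(\nabla g_t\cdot(J_n\ue_n+\ze-U\Ze)\big)(X_n(y,t)),
\]
and $|J_n\ue_n|\le CN_nh$ at $X_n(y,t)$. By \eqref{eq:logs}, the quotient $\theta(t)=(g_t/h)(X_n(y,t))$ therefore satisfies
\[
\theta(0)=0,\qquad|\theta'|\le C(N_n+U/R)(1+|\theta|).
\]
Now $\int_0^T(N_n+U/R)\,dt\le C(T^{\beta/2}+T^{1/4-\beta})+\frac1n$. So $|\theta|\le\frac12$ if $T$ is small and $n$ is large. The claim follows from Lemma~\ref{lem:lim}(a).
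\end{proof}

\section{Varifold Solution}\label{sec:sol}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
We prove the theorem for an arbitrary state, with $E_*$ and $K$ in place of $E_0$ and $\ol{\Gamma_0}$. Take $T=1$, $\ze=\we=0$, and a constant $b$ with $d(d+2)C_0b\le\eps/2$. By \eqref{eq:id} the functions $E_n$ are non-increasing. By Helly's theorem we may assume that they converge pointwise to a function $\bar E$. Moreover, \eqref{eq:id} gives $\Lambda(t)\le(E_*-\bar E(t))/b$.

We apply Lemma~\ref{lem:lim} and represent $f$ by varifolds $W(t)$ with $\|W(t)\|\le\eps/2$, using Lemma~\ref{lem:rep}. Then $\ve=\ue$, $\chi$, and $V=V^0+W$ form a varifold solution on $(0,1)$. By \eqref{eq:id}, Lemma~\ref{lem:lim}(d), and Fatou's lemma,
\begin{equation}\label{eq:stage}
\bar E(t)+\int_{Q_t}\Se(\chi,\De\ve):\De\ve\,d(x,\tau)\le E_*\qquad\text{for all }t\in[0,1].
\end{equation}

The function $e(t)=\frac12\|\ve(t)\|_2^2+P(\chi(t))$ is lower semicontinuous, and $e\le\bar E\le E_*=e(0)$. Therefore
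\[
t_*=\sup\{t\le1:\ \bar E-e\le\eps/2\text{ on }[0,t)\}
\]
is positive. By Lemma~\ref{lem:lim}(e), property (ii) holds on $(0,t_*)$. If $t_*<1$, there are $t_k\to t_*$ with $e(t_k)<E_*-\eps/2$, and so $e(t_*)\le E_*-\eps/2$.

We keep the solution on $[0,t_*]$, restart from the state at time $t_*$ with the same $b$, and repeat. Each step either has length one or lowers the energy of the state by at least $\eps/2$. So the steps cover $[0,\infty)$. Since $\ve$ and $\chi$ are weakly continuous, the pieces form a varifold solution, which satisfies (ii) and (iii).

Adding \eqref{eq:stage} over the steps, and using Lemma~\ref{lem:lim}(e) and $\|W(t)\|\le\eps/2$ in the last one, we get the energy inequality with $E_*+\eps$. Finally, in one step the bi-Lipschitz constant is at most $\exp((E_*-e(t_*))/b)$. The exponents form a telescoping sum, so the composed maps satisfy (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
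Let $T\le\eps$ be small, and let $\ue,\chi,X,V^0,f$ be the limits from Section~\ref{sec:line}. We set $\ve=\ue+\we$ on $(0,T]$. By Lemma~\ref{lem:w} we have $\ve\in L^q(0,T;\mathbb V)$ and $\we(t)\to0$ in $L^2(\Omega)$ as $t\to0$. Moreover, $\we$ vanishes near $t=T$.

\emph{Transport equation.} The field $\we(t)-\ze(t)$ is smooth and solenoidal in $\Omega$. By Lemma~\ref{lem:wedge} it vanishes near $X(\ol{\Gamma_0},t)\cap\Omega$, and $\chi(t)$ is locally constant outside this set. Hence $\Div(\chi(\we-\ze))=0$ in $\Omega$. So Lemma~\ref{lem:lim}(c) gives \eqref{eq:tr} on $[0,T)$ for test functions which vanish near $\partial\Omega$. Since $\ve/h\in L^q(Q_T)$ by Hardy's inequality, a cut-off argument removes this restriction.

\emph{Momentum equation.} Put
\[
f'(\ph)=\int_{Q_T}\big((\ve\otimes\ve-\ue\otimes\ue):\De\ph-\partial_t\we\cdot\ph\big)\,d(x,t).
\]
By \eqref{eq:small} and Lemma~\ref{lem:w},
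\begin{equation}\label{eq:vv}
\|\ve\otimes\ve-\ue\otimes\ue\|_1\le2\|\ue-\ve_0\|_2\|\we\|_2+C\|\we\|_1+\|\we\|_2^2\le Ct.
\end{equation}
Together with \eqref{eq:chord} and Lemma~\ref{lem:w} this gives $|f'(\ph)|\le C\int_0^Tt\|\De\ph\|_\infty\,dt$. Moreover, $f'$ is supported in $\ol B\times[0,T]$. Lemma~\ref{lem:rep} represents $f+f'$ by even varifolds $W(t)$ with $\|W(t)\|\le Ct^{1-\beta/2}$. With $V=V^0+W$, equation \eqref{eq:lim} becomes \eqref{eq:mom} on $[0,T)$. Also \eqref{eq:comp}, (i), and (iii) hold there.

\emph{Energy.} By \eqref{eq:small} and Lemma~\ref{lem:w}, the dissipation of $\ve$ up to time $t$ is at most $Ct$. So \eqref{eq:gain}, \eqref{eq:vv}, and Lemma~\ref{lem:lim}(e) give
\begin{equation}\label{eq:final}
\begin{split}
\tfrac12\|\ve(t)\|_2^2+\|V(t)\|&+\int_{Q_t}\Se(\chi,\De\ve):\De\ve\,d(x,\tau)\\
&\le E_0-\mu\lambda(t)+Ct^{1-\beta/2}\le E_0-\tfrac\mu2\lambda(t)
\end{split}
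\end{equation}
for almost all $t\le T$. In the last step we used that $\lambda(t)\ge ct^{1-\beta}$ and that $T$ is small. By \eqref{eq:gain} and lower semicontinuity, the same bound holds at $t=T$ with $P(\chi(T))$ in place of $\|V(T)\|$.

\emph{Defect.} By \eqref{eq:final}, \eqref{eq:small}, and Lemma~\ref{lem:w} we have $\|V(t)\|\le P(\chi_0)+CT^{1/2}$. Choose $\ps\in C_0^\infty(\Omega)^d$, independent of $T$, with $|\ps|\le1$ and $\int_\Omega\chi_0\Div\ps\,dx\ge P(\chi_0)-\eps/2$. Then \eqref{eq:tr} gives $P(\chi(t))\ge P(\chi_0)-\eps/2-CT$. Hence (ii) holds on $(0,T)$ for small $T$.

\emph{Continuation.} We fix $T$ and continue from the state $(\ve(T),\chi(T),X(\ol{\Gamma_0},T))$ by the preceding proof, with $\min(\eps,\frac\mu2\lambda(T))$ in place of $\eps$. The surplus in its energy inequality is covered by \eqref{eq:final} at $t=T$. The resulting solution satisfies \eqref{eq:en} and (i)--(iii).
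\end{proof}

Finally we justify the remark on uniqueness. Let $\Omega$ be a ball, let $\Gamma_0$ be a plane section which misses the center, and let $\ve_0=0$. The fluid at rest is a classical solution of \eqref{eq:1}--\eqref{eq:5}. It is also a varifold solution with \eqref{eq:en}. For $q<2$ the solution of Theorem~\ref{thm:main} has the same data, but $P(\chi(t))<P(\chi_0)$ for almost all small $t>0$ by \eqref{eq:final}.

\begin{thebibliography}{99}
\bibitem{Ab} H.~Abels. On generalized solutions of two-phase flows for viscous incompressible fluids. \emph{Interfaces Free Bound.} 9 (2007), 31--65.
\bibitem{AB} H.~Abels and D.~Breit. Weak solutions for a non-Newtonian diffuse interface model with different densities. arXiv:1509.05663.
\bibitem{ADT} H.~Abels, L.~Diening, and Y.~Terasawa. Existence of weak solutions for a diffuse interface model of non-Newtonian two-phase flows. arXiv:1302.3107.
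\bibitem{AG} L.~Ansini and L.~Giacomelli. Doubly nonlinear thin-film equations in one space dimension. \emph{Arch. Ration. Mech. Anal.} 173 (2004), 89--131.
\bibitem{BDS} D.~Breit, L.~Diening, and S.~Schwarzacher. Solenoidal Lipschitz truncation for parabolic PDEs. \emph{Math. Models Methods Appl. Sci.} 23 (2013), 2671--2700.
\bibitem{DW} J.~Demmel and E.~Wiedemann. Global existence of admissible weak solutions for the incompressible Euler equations. arXiv:2612.15427.
\bibitem{DRW} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and J.~Wolf. Existence of weak solutions for unsteady motions of generalized Newtonian fluids. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 9 (2010), 1--46.
\bibitem{ELS} T.~Eiter, R.~Lasarzik, and M.~\'Sliwi\'nski. Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics. arXiv:2601.20455.
\bibitem{FN} E.~Feireisl and A.~Novotn\'y. Two phase flows of compressible viscous fluids. arXiv:2107.00433.
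\bibitem{FH} J.~Fischer and S.~Hensel. Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.} 236 (2020), 967--1087.
\bibitem{GLN} M.~V.~Gnann, C.~Lienstromberg, and K.~Nik. Strong solutions and stability for a thin-film equation of shear-thinning fluids with contact line in partial wetting. arXiv:2604.22590.
\bibitem{HM} S.~Hensel and A.~Marveggio. Weak-strong uniqueness for the Navier--Stokes equation for two fluids with ninety degree contact angle and same viscosities. arXiv:2112.11154.
\bibitem{HS} M.~Hieber and H.~Saito. Strong solutions for two-phase free boundary problems for a class of non-Newtonian fluids. arXiv:1509.03428.
\bibitem{HuS} C.~Huh and L.~E.~Scriven. Hydrodynamic model of steady movement of a solid/liquid/fluid contact line. \emph{J. Colloid Interface Sci.} 35 (1971), 85--101.
\bibitem{Li} J.-L.~Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires.} Dunod, Paris, 1969.
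\bibitem{LST} C.~Liu, N.~Sato, and Y.~Tonegawa. Two-phase flow problem coupled with mean curvature flow. \emph{Interfaces Free Bound.} 14 (2012), 185--203.
\bibitem{MZ} N.~G.~Meyers and W.~P.~Ziemer. Integral inequalities of Poincar\'e and Wirtinger type for BV functions. \emph{Amer. J. Math.} 99 (1977), 1345--1360.
\bibitem{Pl} P.~I.~Plotnikov. Generalized solutions to a free boundary problem of motion of a non-Newtonian fluid. \emph{Siberian Math. J.} 34 (1993), 704--716.
\bibitem{WS} D.~E.~Weidner and L.~W.~Schwartz. Contact-line motion of shear-thinning liquids. \emph{Phys. Fluids} 6 (1994), 3535--3538.
\end{thebibliography}
\end{document}
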